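\documentclass[twocolumn,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\C}{\mathcal C}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}
\title{Exact lifetime of density waves of strongly interacting fermions in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Density waves in integrable chains oscillate ballistically, but much less is known about how they finally die out.
We solve this problem for spinless lattice fermions with an infinite repulsion of range $R$, started from a periodic Fock state with wavelength $\lambda$ and filling $\rho$.
We prove that the contrast is damped exponentially, and give the exact rate $\Gamma$ as a finite sum of logarithms of Toeplitz determinants.
At long wavelength we follow the contrast, with uniform error bounds, from the ballistic regime to times far beyond $1/\Gamma$.
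For the compact density modulation state studied numerically by Zou and Li, we find $\Gamma\simeq 8R^2\ln\lambda/[(1-R\rho)\lambda^3]$, parametrically below the diffusive rate $\lambda^{-2}$.
Other states with the same filling and quasimomentum distribution have $\Gamma\sim\lambda^{-2}$.
The lifetime is therefore not set by a diffusion constant of the final state.
\end{abstract}

\maketitle

{\it Introduction.---}
One-dimensional quantum systems can support ballistic transport even when the interaction is strong~\cite{bertini}.
Cold atom experiments probe this by imprinting a wave of wavelength $\lambda$ and recording the decay of its contrast~\cite{hild,jepsen}.
A decay time proportional to $\lambda$ signals ballistic transport, and one proportional to $\lambda^2$ signals diffusion.
Far from equilibrium, this decay is usually obtained from simulations or from hydrodynamics with assumed diffusive corrections~\cite{cecile}.

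A simple interacting model for this question is the chain of spinless fermions with infinite repulsion of range $R$~\cite{gomez}.
For $R=1$ it is a sector of the XXZ chain at infinite anisotropy.
Zou and Li~\cite{zouli} simulated its evolution from a density modulation state (DMS).
They observed a data collapse in $t/\lambda$ and late-time oscillations, which they described as a plane wave whose velocity is enhanced by $1/(1-R\rho)$.
Their results are numerical and concern the ballistic time scale.

Several analytic results are available for this family of models.
The Euler-scale hydrodynamics of the $R=1$ chain was formulated in Ref.~\cite{zadnik}, and a local observable after a special quench was computed in Ref.~\cite{pozsgay}.
More recently, Fredholm determinants were found for the current statistics at infinite temperature~\cite{ishiyama} and for the structure factor of continuum quantum hard rods in an eigenstate~\cite{gp}.
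Beyond the Euler scale, H\"ubner {\it et al.}~\cite{hubner} showed that the diffusive correction for classical hard rods depends on long-range correlations.
For free fermions, the counting statistics of the alternating state is known exactly~\cite{fs,gamayun}, and a ballistic fluctuation theory has been developed for quenches with a pair structure~\cite{hb}.
To our knowledge, the lifetime of a density wave in the interacting chain has not been determined.

In this work, we derive it from the unitary dynamics.
Theorem~1 gives the contrast at long wavelength, for every periodic Fock state, up to times of order $\lambda^5$.
Theorem~2 gives the exact decay rate at fixed wavelength as $t\to\infty$.
They show that the plane wave of Ref.~\cite{zouli} is exponentially damped, with a lifetime of order $\lambda^3/\ln\lambda$.

{\it Model and Methods.---}
The Hamiltonian is
\be
H=\Pi\sum_x\big(c_x^\dagger c_{x+1}+{\rm h.c.}\big)\Pi ,
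\ee
where $\Pi$ projects on configurations whose ordered positions obey $x_{j+1}-x_j\ge R+1$, with $R\ge1$.
In the logical coordinates $y_j=x_j-Rj$ the constraint reads $y_{j+1}>y_j$, and $H$ becomes the free hopping Hamiltonian~\cite{gomez,zouli}.

We start from an allowed Fock state with $x_{j+m}=x_j+\lambda$, so that $\rho=m/\lambda$.
We assume $0<\rho<1/(R+1)$, which excludes the frozen crystal, and $\lambda>2R$.
The logical period is $\ell=\lambda-Rm>\lambda/(R+1)$, and the logical filling is $\nu=m/\ell$. We write
\begin{gather}
Q=\frac{2\pi}{\lambda},\quad \theta=RQ<\pi,\quad q=\frac{2\pi}{\ell}=Q+\theta\nu,\nonumber\\
p_r=\frac1\ell\sum_{j=1}^m e^{-iqry_j(0)},\quad \omega_r=4\sin\frac{\pi r}{\ell},
\end{gather}
together with $\omega=\omega_1$, $z=e^{i\theta}$ and $\eta=z-1$.
Parseval's identity gives $\sum_{r=0}^{\ell-1}|p_r|^2=\nu<1$.
The DMS is the case $y_j(0)=j$ for $1\le j\le m$.
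Our observable is the complex contrast
\be
\C(t)=\frac2\lambda\sum_{x=1}^{\lambda}\langle n_x(t)\rangle e^{iQx}
\ee
in the bulk of an open chain whose length is sent to infinity at fixed $t$.

Let $N_y$ be the label of the last particle at or to the left of logical site $y$, and let $Z_y(t)=\langle z^{N_y(t)}\rangle$.
The difference $N_y(t)-N_y(0)$ is the time integral of the current through one bond.
Its distribution therefore has a thermodynamic limit, and its moments are bounded uniformly in the system size.

A particle at logical site $y$ contributes $e^{iQx}=e^{iQy}z^{N_y}$ to the contrast.
The shift $(j,y)\to(j+m,y+\ell)$ is a symmetry, so the sum over a physical period equals a sum over a logical period.
Using $(N_y-N_{y-1})z^{N_y}=z(z^{N_y}-z^{N_{y-1}})/\eta$ and summing by parts, we get
\be
\C=\frac{2z(1-e^{iQ})}{\lambda\eta}\sum_{y=1}^{\ell}e^{iQy}Z_y .
\label{eq:exact0}
\ee
The relation between wavevector and counting field in Eq.~\eqref{eq:exact0} is the lattice, quench analogue of the one in Ref.~\cite{gp}.

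Let $h$ be the one-particle hopping matrix and $P$ the projector on the initially occupied logical sites.
The correlation matrix is the projector $K=e^{-ith}Pe^{ith}$.
Let $\Lambda_y$ project on the sites $x\le y$.
In a finite chain, $Z_y$ equals a fixed power of $z$ times $\det T_y$~\cite{levitov}, where
\be
T_y=\Lambda_yG\Lambda_y,\qquad G=1+\eta K,
\ee
and $T_y$ acts on the range of $\Lambda_y$.
The Hermitian part of $e^{-i\theta/2}T_y$ is $\cos(\theta/2)$, so $\|T_y^{-1}\|\le1/\cos(\theta/2)$.
Since $K$ also converges strongly, the identities below for ratios and logarithmic derivatives of $\det T_y$ pass to the infinite chain.

If $\chi_i$ are the eigenvalues of $\Lambda_yK\Lambda_y$, the variance of $N_y$ is $V_y=\sum_i\chi_i(1-\chi_i)$, and
\be
\ln|Z_y|=\frac12\sum_i\ln\Big[1-4\sin^2\!\frac\theta2\,\chi_i(1-\chi_i)\Big].
\label{eq:mod}
\ee
In particular $Z_y\neq0$.
Define $W_y=\ln Z_y-i\theta\nu y$, with the branch continuous from $\theta=0$.
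It has period $\ell$ in $y$.
With an overline denoting the average over one period, Eq.~\eqref{eq:exact0} becomes
\begin{gather}
\C(t)=-B\,E(t)\;\av{e^{iqy+W_y-\av W}},\qquad E(t)=e^{\av W},\label{eq:exact}\\
B=\frac{2\ell}{\lambda}\,e^{i(Q+\theta)/2}\,\frac{\sin(Q/2)}{\sin(\theta/2)}.\nonumber
\end{gather}
This exact formula splits the contrast into an envelope $E$ and an oscillating factor.
The two can then be estimated separately, even when $E$ is exponentially small.

{\it Relaxation.---}
We first consider long wavelengths, and set $\tau=\omega t$.

{\bf Theorem 1.} {\it Let $\lambda\ge16\pi R$ and $1\le\tau\le\lambda^4$. There is a time-independent phase $\phi_0$ such that
\begin{multline}
\C(t)=e^{i\phi_0}E(t)\Big[2(1-R\rho)^2|p_1|J_0(\tau)\\
+O\big(\tau^{-1}+\lambda^{-2}\ln^2\lambda\big)\Big],
\label{eq:thm1}
\end{multline}
where $\ln|E(t)|=-\Gamma_0t+O[(1+\Gamma_0t)\lambda^{-2}]$ and
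\be
\Gamma_0=\frac{2\theta^2}{\pi}\sum_{r=1}^{\ell-1}|p_r|^2\sin\frac{\pi r}{\ell}.
\label{eq:G0}
\ee
The implied constants depend only on $R$.}

For $|p_1|$ of order one, the error in Eq.~\eqref{eq:thm1} is small compared with the Bessel amplitude $\tau^{-1/2}$ throughout $1\ll\tau\ll\lambda^4/\ln^4\lambda$.

{\it Proof.}
The cumulants of $N_y$ grow with time, but their differences in $y$ stay bounded.
Indeed, the Schur complement formula gives
\be
\frac{Z_y}{Z_{y-1}}=1+\eta K_{yy}-\eta^2\langle y|K\Lambda_{y-1}T_{y-1}^{-1}\Lambda_{y-1}K|y\rangle .
\ee
Regard $\theta$ as a complex variable with $|\theta|\le1/4$.
The right side then differs from $1$ by at most $|\eta|/(1-|\eta|)<1/2$.
Its logarithm is analytic and bounded, uniformly in $y$, $t$ and the initial state.
By Cauchy's estimates, $V_y-V_{y-1}=O(1)$, and the Taylor remainder after second order is $O(\theta^3)$ for $\theta\le1/8$.
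Summing over at most $\ell$ sites and using $\theta\ell\le2\pi R$, we obtain
\be
W_y-\av W=i\theta u_y-\frac{\theta^2}{2}(V_y-\av V)+O(\lambda^{-2}).
\label{eq:dW}
\ee
Here $u_y$ is $\langle N_y\rangle-\nu y$ minus its period average, and the second term is $O(\lambda^{-1})$.

Inserting $P_{xx}=\sum_rp_re^{iqrx}$ in $K$ and Fourier transforming gives, with $\tau_r=\omega_rt$,
\be
K_{xx'}=\sum_{r=0}^{\ell-1}p_r\,e^{iqr(x+x')/2}J_{x'-x}(\tau_r).
\label{eq:K}
\ee
Since $\langle N_y-N_{y-1}\rangle=K_{yy}$, it follows that
\be
u_y=\sum_{r=1}^{\ell-1}\frac{p_rJ_0(\tau_r)}{1-e^{-iqr}}\,e^{iqry}.
\ee
The Cauchy--Schwarz inequality and $J_0(x)^2\le1/x$ give $u_y^2\le\sum_r[16t\sin^3(\pi r/\ell)]^{-1}=O(\ell^3/t)$.
Hence $\theta u_y=O(\tau^{-1/2})$.
Expanding the exponential of Eq.~\eqref{eq:dW} yields
\begin{multline}
\av{e^{iqy+W_y-\av W}}=\frac{i\theta p_1^*J_0(\tau)}{1-e^{iq}}-\frac{\theta^2}{2}\av{e^{iqy}V_y}\\
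+O(\tau^{-1}+\lambda^{-2}).
\label{eq:osc}
\end{multline}

Next we evaluate the variance $V_y=\sum_{x\le y<x'}|K_{xx'}|^2$.
Summing Eq.~\eqref{eq:K} at fixed $n=x'-x$ gives
\begin{multline}
V_y=\sum_{r,r'=1}^{\ell-1}p_rp_{r'}^*\,e^{iq(r-r')(y+1/2)}\\
\times\sum_{n\ge1}J_n(\tau_r)J_n(\tau_{r'})\frac{\sin[nq(r-r')/2]}{\sin[q(r-r')/2]},
\label{eq:V}
\end{multline}
where the ratio equals $n$ for $r=r'$.
Only $r'=r+1$ contributes to $\av{e^{iqy}V_y}$.
With $\varphi=\pi/\ell$, this coefficient is at most $\max_r|S_r|/\sin\varphi$ in modulus, where
\be
S_r=\sum_{n\ge1}J_n(\tau_r)J_n(\tau_{r+1})\sin n\varphi .
\ee
Graf's addition theorem~\cite{dlmf} states that $\sum_{n\in\mathbb Z}J_n(\tau_r)J_n(\tau_{r+1})e^{in\psi}=J_0(\Omega(\psi))$, with $\Omega(\psi)=|\tau_r-\tau_{r+1}e^{i\psi}|$.
The sine series is half the conjugate function,
\be
S_r=\frac1{4\pi}\,{\rm p.v.}\!\int_{-\pi}^{\pi}J_0(\Omega(\psi))\cot\frac{\varphi-\psi}{2}\,d\psi .
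\ee
The identity $\sin^2\!a+\sin^2\!b-2\sin a\sin b\cos(a-b)=\sin^2(a-b)$ shows that $\Omega(\varphi)=\tau$ for every $r$.
Since $\Omega^2=(\tau_r-\tau_{r+1})^2+4\tau_r\tau_{r+1}\sin^2(\psi/2)$, we have $\Omega(\psi)\ge\tau\min(1,|\psi|/\varphi)$.

On $|\psi-\varphi|<(\ell\tau)^{-2}$ we use $|\partial_\psi J_0(\Omega)|\le4t$, which bounds this part of the integral by $O(1/\ell\tau)$.
Elsewhere we use $|J_0(\Omega)|\le\Omega^{-1/2}$.
The result is $S_r=O(\tau^{-1/2}\ln(\ell\tau))$.
For $\tau\le\lambda^4$, the second term of Eq.~\eqref{eq:osc} is therefore
\be
O(\lambda^{-1}\tau^{-1/2}\ln\lambda)=O(\tau^{-1}+\lambda^{-2}\ln^2\lambda).
\ee
Now $|B|\theta/|1-e^{iq}|=2(\ell/\lambda)^2+O(\lambda^{-2})$, so Eqs.~\eqref{eq:exact} and \eqref{eq:osc} give Eq.~\eqref{eq:thm1} with $\phi_0=(Q+\theta-q)/2-\arg p_1$.

Finally, only $r=r'$ contributes to $\av V$.
The Bessel recurrences give
\be
\sum_{n\ge1}nJ_n(x)^2=\frac{x^2}2(J_0^2+J_1^2)-\frac x2J_0J_1=\frac x\pi+O(1)
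\ee
for all $x\ge0$ (compare the case $\ell=2$ in Ref.~\cite{fs}).
Thus $\theta^2\av V/2=\Gamma_0t+O(\theta^2)$.
Equation~\eqref{eq:mod} gives $\ln|E|=-(\theta^2\av V/2)[1+O(\theta^2)]$, which completes the proof. $\square$

{\it Long-Time Decay.---}
We now fix the wavelength and send $t\to\infty$, so that cumulants of all orders matter.
Define $D_0=1$ and
\be
D_s=\det\big(\delta_{ab}+\eta\,p_{a-b}\big)_{a,b=1}^{s},\qquad 1\le s\le\ell .
\ee
Let $\kappa=R/\lambda<1/2$ and $\mu=(2\pi)^{-1}\ln(D_2/D_1^2)$, with the principal branch.

{\bf Theorem 2.} {\it As $t\to\infty$, there are constants $A_\pm$ such that
\begin{multline}
\C(t)=E(t)\Big[A_+t^{-1/2+i\mu}e^{-i\omega t}\\
+A_-t^{-1/2-i\mu^*}e^{i\omega t}+O(t^{-1+2\kappa})\Big],
\label{eq:thm2}
\end{multline}
where $|{\rm Im}\,\mu|\le\kappa$, $\ln|E(t)|=-\Gamma t+O(t^{2\kappa})$, and
\be
\Gamma=-\frac8\pi\sin^2\!\frac{\pi}{2\ell}\,\sum_{s=1}^{\ell-1}\sin\frac{\pi s}{\ell}\,\ln|D_s|>0 .
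\label{eq:G}
\ee
If $p_1\ne0$ then $A_\pm\neq0$. If in addition $\lambda>6R$, then
\be
\limsup_{t\to\infty}\,t^{-1}\ln|\C(t)|=-\Gamma .
\label{eq:sharp}
\ee}

{\it Proof.}
We use the nonlinear steepest descent method of Deift and Zhou~\cite{dz}.
The ordering of $\ell$ modes by velocity in step (ii) parallels the quasiparticle multiplet picture of Ref.~\cite{btc}.

(i) {\it A matrix factorization problem.}
Fix $y$, and let $f=T_y^{-1}|y\rangle$ and $g=Gf$.
Then $f$ is supported on $x\le y$, and $g-|y\rangle$ on $x>y$.
Cramer's rule gives $f(y)=Z_{y-1}/Z_y$.
We have $\partial_tG=-i[h,G]$, and in ${\rm Tr}\,T_y^{-1}\partial_tT_y$ only the hopping across the cut survives:
\begin{align}
\partial_t\ln Z_y&=-i\big[(GT_y^{-1})_{y+1,y}-(T_y^{-1}G)_{y,y+1}\big]\nonumber\\
&=-2i\,g(y+1).
\end{align}
The last step uses $G_{x'x}=(-1)^{x-x'}G_{xx'}$.

Put $\zeta=e^{iq}$ and $(e_y)_a=\zeta^{-ay}$ for $a\in\mathbb Z_\ell$.
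The vectors $e_1,\dots,e_\ell$ form a basis.
Define an $\ell\times\ell$ matrix $X(w)$ by
\be
[X(w)e_y]_a=w^y\sum_xf(x)(w\zeta^a)^{-x},\qquad |w|<1,
\ee
and by the same sum with $g$ in place of $f$ for $|w|>1$.
Then $X$ is analytic off the unit circle, and $X=1+X_1/w+\cdots$ at infinity.
On the circle, $g=Gf$ becomes $X_{\rm out}=\mathcal GX_{\rm in}$, where
\be
\mathcal G_{ab}=(\delta_{ab}+\eta p_{a-b})\,e^{-it(\varepsilon_a-\varepsilon_b)}
\ee
and $\varepsilon_a=w\zeta^a+(w\zeta^a)^{-1}$.
Reading off the row $a=0$ at $w=0$ and $w=\infty$, we find
\be
\frac{Z_{y-1}}{Z_y}=\sum_bX(0)_{0b}\,\zeta^{-by},\quad \partial_t\av W=-2i(X_1)_{00}.
\label{eq:read}
\ee

(ii) {\it Triangular factors.}
The circulant matrix $p=(p_{a-b})$ is a projector of rank $m$.
Hence $M=1+\eta p$ is unitary and $\det M=z^m$.
This gives $|D_s|\le1$.
Since $|D_1|=|1+\eta\nu|<1$, we have $\Gamma>0$.

For any $u\ne0$, the number $u^\dagger Mu=\|(1-p)u\|^2+z\|pu\|^2$ is nonzero, with argument in $[0,\theta]$.
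So the leading $s\times s$ block of $M$ is invertible.
Taking for $u$ the last column of its inverse shows that $d_s=D_s/D_{s-1}$ also has argument in $[0,\theta]$.
The exponents
\be
\mu_s=\frac1{2\pi}\ln\frac{d_{s+1}}{d_s},\qquad \mu_1=\mu,
\ee
therefore obey $|{\rm Im}\,\mu_s|\le\kappa$.
Jacobi's complementary minor identity gives $D_{\ell-s}=z^mD_s^*$, and thus $\mu_{\ell-1}=\mu^*$.

Write $w=e^{ik+\sigma}$ and $v_a=-2\sin(k+qa)$. Then
\be
\big|e^{-it(\varepsilon_a-\varepsilon_b)}\big|=e^{-t(v_a-v_b)\sinh\sigma}.
\ee
The $v_a$ are distinct except at the $2\ell$ points $k_n=\pi/2+\pi n/\ell$.
On each arc between these points, order the indices by increasing $v_a$ and factor $\mathcal G=\mathcal L\mathcal D\mathcal U$ into unit lower triangular, diagonal and unit upper triangular parts.
As $t\to\infty$, $\mathcal L\to1$ exponentially for $\sigma>0$, and $\mathcal U\to1$ exponentially for $\sigma<0$.

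The first $s$ indices are those with $k+qa$ closest to $\pi/2$.
They are consecutive modulo $\ell$, so their principal minor is $D_s$.
It follows that $\mathcal D_{aa}=d(k+qa)$, where $d(k)=d_s$ for $(s-1)\pi/\ell<|k-\pi/2|<s\pi/\ell$.
The diagonal jump is solved by $\Delta={\rm diag}\,\delta(w\zeta^a)$, with
\be
\delta(w)=\exp\Big[-\frac1{2\pi i}\oint\frac{\ln d(k')\,dw'}{w'-w}\Big],\quad w'=e^{ik'}.
\ee
Continuity in $\theta$ gives $\sum_s\ln d_s=i\theta m$, so $\delta(0)=e^{-i\theta\nu}$.
At infinity $\delta=1+\delta_1/w+\cdots$, where
\be
-2i\delta_1=\frac2\pi\sum_{s=1}^{\ell}\Big[\sin\frac{\pi s}\ell-\sin\frac{\pi(s-1)}\ell\Big]\ln d_s .
\ee
Summing by parts and using $|D_0|=|D_\ell|=1$, we get ${\rm Re}(-2i\delta_1)=-\Gamma$.

(iii) {\it Stationary points.}
At $k_n$ the velocities coincide only in disjoint pairs.
A pair $(a,b)$ in positions $s$ and $s+1$ has $\varepsilon_a-\varepsilon_b=\mp\omega_s$, and we label it so that the sign is negative.
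In a small disc around $w_n=e^{ik_n}$, we use the block factorization $\mathcal G=\mathcal L_n\mathcal B_n\mathcal U_n$.
Here $\mathcal B_n$ is block diagonal, with a $2\times2$ block for each pair and a scalar for each unpaired index.
The off-diagonal entries of $\mathcal L_n$ and $\mathcal U_n$ involve only velocity differences that stay away from zero in the disc.

Each $2\times2$ block is a Schur complement.
Either member of the pair extends the preceding $s-1$ indices to $s$ consecutive ones.
Both diagonal entries are therefore $d_s$, and the determinant is $d_sd_{s+1}$.
Introduce the conformal coordinate $\xi\simeq\sqrt{\omega_st}\,(k-i\sigma-k_n)$ by $t(\varepsilon_a-\varepsilon_b)=-\omega_st+\xi^2/2$.
Up to the factor $d_s$ and conjugation by $e^{i\omega_st\sigma_3/2}$, where $\sigma_3={\rm diag}(1,-1)$, the block is
\be
\begin{pmatrix}1&\beta e^{-i\xi^2/2}\\ \beta'e^{i\xi^2/2}&1\end{pmatrix},\qquad 1-\beta\beta'=e^{2\pi\mu_s},
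\label{eq:block}
\ee
with constant $\beta$ and $\beta'$.

Multiplying Eq.~\eqref{eq:block} on the left by ${\rm diag}(e^{-2\pi\mu_s},1)$ gives the standard parabolic cylinder jump.
We use its known solution~\cite{its,dz}, which holds for complex exponents with $|{\rm Im}\,\mu_s|<1/2$~\cite{rs}.
There is an invertible, locally bounded matrix $\Psi(\xi)$, analytic off the real axis, whose lower boundary value equals Eq.~\eqref{eq:block} times its upper one.
At large $\xi$,
\be
\Psi=\mathcal T\,\Delta_0\,\big[1+\mathcal A/\xi+O(\xi^{-2})\big].
\ee
The constant matrix $\mathcal A$ is off-diagonal, with $\mathcal A_{12}\mathcal A_{21}=\mu_s$.
The factor $\Delta_0$ solves the diagonal jump, and equals $\xi^{-i\mu_s\sigma_3}$ up to a constant diagonal matrix in each half plane.
Within $45^\circ$ of the real axis, $\mathcal T$ is the $2\times2$ version of $\mathcal L$ below the axis and of $\mathcal U^{-1}$ above it.
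Elsewhere $\mathcal T=1$.

We restore the factors removed in Eq.~\eqref{eq:block}.
The corresponding block of $\Delta$ has the same jump as $\Delta_0$ and behaves as $(w-w_n)^{-i\mu_s\sigma_3}$.
It thus equals $\Delta_0\mathcal H$, where $\mathcal H$ is $t^{i\mu_s\sigma_3/2}$ times a time-independent, analytic and invertible diagonal matrix.
Let $\Phi_n$ be the block diagonal matrix with blocks $\Psi\mathcal H$, and with the entries of $\Delta$ at unpaired indices.

(iv) {\it Error estimate.}
Take discs of a small fixed radius $r_0$ in the variable $k-i\sigma$.
Define an approximation $\tilde X$ as follows.
In the discs it is $\mathcal L_n\Phi_n$ for $\sigma>0$ and $\mathcal U_n^{-1}\Phi_n$ for $\sigma<0$.
In the rest of the annulus $|\sigma|<r_0/2$ it is $\mathcal L\Delta$ for $\sigma>0$ and $\mathcal U^{-1}\Delta$ for $\sigma<0$.
Everywhere else it is $\Delta$.

By construction, $\mathcal E=\tilde X^{-1}X$ has no jump on the unit circle.
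Its jump on the edges of the annulus is exponentially close to $1$.
On the disc boundaries the jump has blocks $1+\mathcal H^{-1}\mathcal A\mathcal H/\xi+O(t^{-1+\kappa})$, and differs from $1$ by $O(t^{-1/2+\kappa})$.
The Neumann series for the associated singular integral equation therefore converges at large $t$.
Its first term is a sum of residues, so near $w=0$ and $w=\infty$,
\be
\mathcal E(w)=1+\sum_n\frac{\mathcal R_n}{w-w_n}+O\Big(\frac{t^{-1+2\kappa}}{1+|w|}\Big).
\label{eq:err}
\ee
The only nonzero entries of $\mathcal R_n$ belong to the pairs of step (iii):
\be
\begin{split}
(\mathcal R_n)_{ab}&\propto t^{-1/2-i\mu_s}e^{i\omega_st},\\
(\mathcal R_n)_{ba}&\propto t^{-1/2+i\mu_s}e^{-i\omega_st}.
\end{split}
\label{eq:res}
\ee
The proportionality constants are nonzero if $\mu_s\neq0$.

Since $\mathcal R_n$ has zero diagonal, $(X_1)_{00}=\delta_1+O(t^{-1+2\kappa})$.
Integrating the second relation in Eq.~\eqref{eq:read} gives $\ln|E|=-\Gamma t+O(t^{2\kappa})$.

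The ratio $Z_{y-1}/Z_y=(T_y^{-1})_{yy}$ has argument in $[-\theta,0]$, by the reasoning used for $d_s$.
We may thus take the principal logarithm of the first relation, which gives
\be
W_{y-1}-W_y=\sum_{b\ne0}\mathcal E(0)_{0b}\,\zeta^{-by}+O(t^{-1+2\kappa}).
\ee
Hence the oscillating factor in Eq.~\eqref{eq:exact} is $\mathcal E(0)_{01}/(\zeta-1)+O(t^{-1+2\kappa})$.

The indices $0$ and $1$ have equal velocities at exactly two points.
At $k+q/2=\pi/2$ they have $s=1$ and $\varepsilon_0-\varepsilon_1=\omega$.
At $k+q/2=-\pi/2$ they have $s=\ell-1$ and $\varepsilon_0-\varepsilon_1=-\omega$.
Equations~\eqref{eq:err} and \eqref{eq:res}, with $\mu_{\ell-1}=\mu^*$, now give Eq.~\eqref{eq:thm2}.

Finally, $e^{2\pi\mu}=1-\eta^2|p_1|^2/D_1^2$, so $p_1\neq0$ implies $\mu\neq0$ and $A_\pm\neq0$.
The two displayed terms in Eq.~\eqref{eq:thm2} are in phase at arbitrarily large times.
Their sum is then at least a constant times $t^{-1/2-\kappa}$, which dominates the error if $\kappa<1/6$.
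This proves Eq.~\eqref{eq:sharp}. $\square$

The two rates, obtained by different methods, agree where both apply.
Expanding as in Eq.~\eqref{eq:mod},
\be
\ln|D_s|=-\frac{\theta^2}2[1+O(\theta^2)]\sum_{r=1}^{\ell-1}|p_r|^2\min(s,\ell-s,r,\ell-r).
\ee
Two summations by parts in Eq.~\eqref{eq:G} then give
\be
\Gamma=\Gamma_0\,[1+O(\lambda^{-2})],
\label{eq:match}
\ee
uniformly in the initial state.

{\it Velocity Renormalization and Lifetime.---}
We now apply the theorems to the DMS at fixed $\rho$.
Here $|p_r|=|\sin\pi r\nu|/[\ell\sin(\pi r/\ell)]$, so $p_1\neq0$.

Reflection symmetry makes $N_{m-y}$ and $m-N_y$ equal in distribution.
This fixes ${\rm Im}\,\av W=\theta m(1-\nu)/2$, so that $e^{i\phi_0}E(t)$ has the constant phase $Q(R+1)(m+1)/2$ of $\C(0)$.
We also have $|\C(0)|=2\sin[\pi(R+1)\rho]/[\pi(R+1)]+O(\lambda^{-2})$.
Under the conditions of Theorem~1, the normalized contrast $c=\C(t)/\C(0)$ of Ref.~\cite{zouli} is therefore
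\begin{gather}
c(t)=|E(t)|\big[AJ_0(\omega t)+O(\tau^{-1}+\lambda^{-2}\ln^2\lambda)\big],\nonumber\\
A=(R+1)(1-R\rho)^2\,\frac{\sin\pi\nu}{\sin[\pi(R+1)\rho]},
\label{eq:dms}
\end{gather}
with constants that now also depend on $\rho$.

The frequency is exactly
\be
\omega=4\sin\frac{Q}{2(1-R\rho)} .
\ee
At small $Q$ this proves the velocity $\omega/Q=2/(1-R\rho)$ inferred in Ref.~\cite{zouli}.
For $\rho=1/5$ and $R=1,2,3$ it takes the values $2.5$, $3.33$ and $5$, close to the values $2.44$, $3.28$ and $4.77$ fitted there.

To evaluate the damping, we insert $\sin^2(m\phi)/\sin\phi=\sum_{j=1}^m\sin[(2j-1)\phi]$ in Eq.~\eqref{eq:G0} and sum over $r$:
\be
\Gamma_0=\frac{8\pi R^2}{\lambda^2\ell^2}\sum_{j=1}^m\cot\frac{(2j-1)\pi}{2\ell}.
\label{eq:cot}
\ee
Split $\cot x$ into $1/x$ and a remainder that is smooth on $[0,\pi\nu]$.
The first part is a harmonic sum and the second is a Riemann sum.
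Together with Eq.~\eqref{eq:match}, they give
\be
\Gamma=\frac{8R^2}{(1-R\rho)\lambda^3}\Big[\ln\frac{4\ell\sin\pi\nu}{\pi}+\gamma_E+o(1)\Big]
\label{eq:cubic}
\ee
as $\lambda\to\infty$, where $\gamma_E$ is Euler's constant.
At $t\sim1/\Gamma$ we have $\tau\sim\lambda^2/\ln\lambda$, well inside the range of Theorem~1.
The wave is thus only algebraically dephased on the diffusive scale $t\sim\lambda^2$, and its exponential damping starts at $t\sim\lambda^3/\ln\lambda$.

The damping arises because the physical position of a particle contains $R$ times its label.
Quantum fluctuations of the label at a given logical site displace the whole local wave pattern.
For the DMS, their variance grows only as $t\ln\lambda/\lambda$, since each logical period contains just two edges.

The situation changes if there are $n_e$ edges between occupied and empty logical sites per period.
Parseval's identity gives $\sum_r|p_r|^2\sin^2(\pi r/\ell)=n_e/4\ell$, and hence
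\be
\frac{\theta^2n_e}{2\pi\ell}\le\Gamma_0\le\frac{2\theta^2}{\pi}.
\ee
Spreading a small fixed fraction of each DMS block over alternate logical sites keeps $|p_1|$ of order one and makes $n_e\propto\lambda$.
The rate is then of order $\lambda^{-2}$.
This state and the DMS have the same $\rho$, the same $\lambda$ and the same flat quasimomentum distribution $n(k)=\nu$.
Yet the ratio of their lifetimes diverges as $\lambda/\ln\lambda$.
No diffusion constant determined by $n(k)$ can describe both.
This is a quantum counterpart of the dependence on correlations found in Ref.~\cite{hubner}, and here it changes the dynamical exponent.

The chains of length $4\lambda$ used in Ref.~\cite{zouli} are too short to show the effect.
They contain $4m$ particles, so $V_y\le m$ and $\theta^2V_y=O(1/\lambda)$ at all times.
In a long chain at moderate wavelength the damping is appreciable.
For $R=1$, $\rho=1/3$ and $\lambda=12$, Eq.~\eqref{eq:cot} gives $\Gamma_0\approx0.02$, a lifetime of about twelve oscillation periods.

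{\it Conclusion.---}
We have determined how a periodic density wave of infinitely repulsive lattice fermions decays.
The ballistic oscillation carries an exponential envelope, whose exact rate is Eq.~\eqref{eq:G}.
For the density modulation state this rate scales as $\ln\lambda/\lambda^3$, so a ballistic velocity coexists with subdiffusive damping.
We have proved that $\Gamma$ bounds the decay for all $\lambda>2R$ and is attained for $\lambda>6R$ and $p_1\ne0$.
We have not computed the subleading part of the envelope at fixed $\lambda$.
Whether the cubic law survives at large but finite repulsion, the regime relevant to experiments such as Ref.~\cite{jepsen}, remains open.

\end{document}
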